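\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\demo}{\hfill$\triangle$}

\title{On Avoiding Words and the Triple Rendezvous Time\\ for Synchronizing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{triple rendezvous time} $T_3$ of a synchronizing automaton is the least
number of letters needed to send some three states to a common state. For strongly
connected automata with $n$ states, Gonze and Jungers bounded it by
$\frac{\sqrt5-1}{8}n^2+O(n)\approx 0.1545\,n^2$, using a pair of dual linear programs.

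We give a short proof that needs only a degree count and one dimension argument. It
improves the bound to $T_3<0.134\,n^2+1.75\,n+1$, which implies their closed formula
for all $n\ge45$. We also obtain, for every $n$, the inequality that their computation
gives once an omitted term is restored. For $4\le n\le44$ we prove this corrected
inequality, but not the closed formula as printed.
\end{abstract}

\section{Synchronizing Automata and the Triple Rendezvous Time}

An \emph{automaton} consists of a set $Q$ of $n$ states and a finite alphabet whose
letters are maps from $Q$ to itself. Words act from left to right. We write $Sw$ and
$Sw^{-1}$ for the image and the preimage of a set $S$ under a word $w$, and we say
that $w$ \emph{merges} $S$ if $|Sw|=1$. The automaton is \emph{synchronizing} if some
word merges $Q$, and \emph{strongly connected} if every state can be sent to every
other one. \v Cern\'y's conjecture asserts that, in a synchronizing automaton,
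$(n-1)^2$ letters suffice to merge $Q$ (see the survey \cite{Sz26}). One letter is
enough to merge some pair, so triples are the first case of interest.

\begin{definition}[\cite{GJ}]
The \emph{triple rendezvous time} $T_3$ of a synchronizing automaton with $n\ge3$
states is the minimal length of a word that merges some set of three states.
\end{definition}

The main theorem of Gonze and Jungers \cite[Theorem 3.13]{GJ} states that, for a
strongly connected synchronizing automaton,
\begin{equation}\label{GJ}
T_3\le \frac n8\Bigl(\sqrt{5n^2+4n-12}-n+6\Bigr).
\end{equation}
Their proof follows the growth of the synchronizing probability function of
\cite{Jun}, which is the value of a two-player game. It uses linear programming
duality, a decomposition of optimal strategies into singletons, pairs and odd cycles,
and the dimensions of polytopes of optimal solutions. Behague and Johnson \cite{BJ}
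related this program to fractional vertex covers, and found a combinatorial proof of
a weaker bound, with leading term about $0.191\,n^2$. To our knowledge, the leading
term of \eqref{GJ} has not been improved. In the other direction, Zhang \cite{Zh} has
constructed automata with $T_3=\lfloor4n/3\rfloor$.

The lower-order terms of \eqref{GJ} call for some care. The formula has to be read
with $n\ge4$, since for $n=3$ it is below the value $T_3=4$ of the \v Cern\'y
automaton. Moreover, in the arXiv version of \cite{GJ}, the proposition leading to it
counts only the times between $n$ and $T_3$ in its second case, so that a term $n$ is
missing. Its integer parameter is then given a real value. What that argument
establishes is $T_3\le\frac{\sqrt5-1}{8}n^2+O(n)$, and this is the form in which the
result is quoted in \cite{BJ,Sz26}.

In Section 2 we collect three elementary lemmas. In Section 3 we deduce that
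\[
T_3<\Bigl(1-\frac{\sqrt3}{2}\Bigr)n^2+\frac74n+1
\]
for all $n\ge3$, with no game, linear program or duality. This lowers the leading
coefficient, and gives \eqref{GJ} for $n\ge45$. In Section 4, which is needed only for
small $n$, we prove the proposition of \cite{GJ} just mentioned, with the missing term
restored. We do not prove \eqref{GJ} itself for $4\le n\le44$.

\section{The Graph of Pairs and a Dimension Argument}

From now on the automaton is strongly connected and synchronizing, $n\ge3$, and
$T=T_3$. All our bounds on $T$ are at least $n+1$, so we assume $T\ge n+2$.

\begin{definition}
The \emph{fibres} of a word $w$ are the non-empty sets $\{q\}w^{-1}$, $q\in Q$. The
\emph{deficiency} of $w$ is $d(w)=n-|Qw|$, and $U(w)$ is the set of states that are
alone in their fibre.
\end{definition}

If $|w|<T$, no fibre has more than two states. Exactly $d(w)$ fibres are then pairs,
and
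\begin{equation}\label{U}
|U(w)|=n-2d(w).
\end{equation}

\begin{definition}
Let $G(j)$ be the graph on $Q$ whose edges are the pairs merged by some word of length
at most $j$. We put
\[
t=T-n-1,\qquad G=G(t).
\]
We write $N(v)$ for the set of neighbours of $v$ in $G$, and $\Delta$ for the maximum
degree of $G$.
\end{definition}

Our task is to bound $t$. The first lemma is a standard observation, also used in
\cite{GJ,BJ}.

\begin{lemma}\label{edges}
The graph $G$ has at least $t$ edges. In particular, $t\le n\Delta/2$.
\end{lemma}

\begin{proof}
Let $a_1\cdots a_T$ merge a set $S$ of three states, and put $S_i=Sa_1\cdots a_i$. By
minimality of $T$, the sets $S_1,\dots,S_{T-1}$ are pairs. They are distinct, since a
repetition would let us delete a factor of the word. The last $t$ of them are merged
by suffixes of length at most $t$.
\end{proof}

Next, the neighbours of a state can all be avoided by one short word. This underlies
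the degree bounds of \cite{GJ,BJ}. We combine it with the idea, used for reset words
by Trahtman \cite{Tr}, Szyku\l a \cite{Sz18} and Shitov \cite{Sh}, of placing an
avoiding word in front of another word to raise its deficiency.

\begin{lemma}\label{avoid}
For each state $v$ there is a word $u_v$ of length at most $n$ such that, for every
word $w$,
\[
d(u_vw)\ge d(w)+|N(v)\cap U(w)|.
\]
In particular, taking $w$ empty, $d(u_v)\ge|N(v)|$.
\end{lemma}

\begin{proof}
Some letter merges two states, and at most $n-1$ further letters send their image to
$v$. Let $u_v$ be the resulting word. No neighbour $x$ of $v$ lies in $Qu_v$.
Otherwise $u_v$, followed by a shortest word merging $\{v,x\}$, would merge three
states within $n+t<T$ letters.

The fibres of $u_vw$ are the non-empty preimages under $u_v$ of the fibres of $w$.
Each $x\in N(v)\cap U(w)$ forms a fibre of $w$ whose preimage is empty.
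\end{proof}

For the last lemma we view words as $0$--$1$ row-stochastic matrices acting on row
vectors $p\in\mathbb R^Q$. With $p(S)=\sum_{q\in S}p(q)$, we have
$(pu)(S)=p(Su^{-1})$. The proof is the classical ascending chain argument (see
\cite{Pin,Kari}), and it plays the part of the stagnation estimates of \cite{Jun,GJ}.

\begin{lemma}\label{dim}
Let $F_1,\dots,F_r$ be sets of one or two states, repetitions allowed, such that every
state lies in the same number $c\ge1$ of them. Let $E$ be the space of vectors that
have the same sum on all the $F_i$. If $p$ is a vector with $\sum_ip(F_i)=2r$, then
$p(F_iu^{-1})>2$ for some $i$ and some word $u$ of length at most $\dim E$.
\end{lemma}

\begin{proof}
Suppose not. For every word $u$, the $r$ numbers $(pu)(F_i)$ add up to
$c\,p(Q)=2r$. If $|u|\le\dim E$, none of them exceeds $2$, so they all equal $2$ and
$pu\in E$.

Let $L_j$ be the span of the vectors $pu$ with $|u|\le j$. The non-zero spaces
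$L_0\subseteq\dots\subseteq L_{\dim E}$ lie in $E$, so $L_j=L_{j+1}$ for some
$j<\dim E$. Then $L_j$ is invariant under every letter, and $pu\in E$ for all words
$u$. If $u$ merges $Q$, then $pu$ is non-zero at exactly one state. This state lies in
some but not all of the $F_i$, because $3c\le nc\le2r$. Hence $pu\notin E$, a
contradiction.
\end{proof}

\section{A Short Proof of an Improved Bound}

The strategy is the following. By Lemma \ref{avoid}, edges of $G$ that meet $U(w)$ let
us raise the deficiency of $w$. We show that such an edge exists as long as $w$ is
short enough, so that $n$ letters buy one unit of deficiency. If some state has two
neighbours in $U(w)$, the same $n$ letters buy two units. If no state does, then $G$
has few edges.

\begin{lemma}\label{single}
If $|w|+d(w)+1<T$, then some word of length at most $|w|+d(w)+1$ merges a state of
$U(w)$ with another state.
\end{lemma}

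\begin{proof}
Give weight $2$ to the states of $U(w)$ and weight $1$ to the others, so that each
fibre of $w$ has weight $2$. Apply Lemma \ref{dim} to the $r=n-d(w)$ fibres. They are
disjoint, so $\dim E=n-r+1=d(w)+1$. We obtain a fibre $F$ and a word $u$ with
$|u|\le d(w)+1$ such that $Fu^{-1}$ has weight greater than $2$. This set is merged by
$uw$, so it has at most two states. It is therefore a pair that meets $U(w)$.
\end{proof}

\begin{example}
In the \v Cern\'y automaton on $\{1,2,3,4\}$, the letter $b$ adds $1$ modulo $4$, and
the letter $a$ sends $4$ to $1$ and fixes the other states. For $w=a$ the fibres are
$\{1,4\},\{2\},\{3\}$ and the weights are $(1,2,2,1)$. The set
$\{1,4\}b^{-1}=\{3,4\}$ has weight $3$, and $ba$ merges the state $3\in U(a)$ with
$4$.\demo
\end{example}

\begin{proposition}\label{finish}
Every word $w$ with $|w|<T$ satisfies $t<|w|+\frac n2|U(w)|$.
\end{proposition}

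\begin{proof}
Take a counterexample $w$ with $|U(w)|$ minimal. Since $|w|\le t$ and $d(w)\le n/2$,
Lemma \ref{single} applies: a word of length at most $|w|+d(w)+1$ merges some
$x\in U(w)$ with a state $v\ne x$. In particular $|U(w)|\ge1$, so $|w|\le t-n/2$ and,
by \eqref{U}, $d(w)\le(n-1)/2$. The integer $|w|+d(w)+1$ is thus at most $t$, and
$x\in N(v)$.

The word $w'=u_vw$ has length at most $|w|+n<T$. By Lemma \ref{avoid} and \eqref{U},
$|U(w')|\le|U(w)|-2$. Hence $w'$ is also a counterexample, which contradicts the
choice of $w$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Every strongly connected synchronizing automaton with $n\ge3$ states satisfies
\[
T_3<\Bigl(1-\frac{\sqrt3}{2}\Bigr)n^2+\frac74n+1.
\]
\end{theorem}

\begin{proof}
Put $\alpha=(\sqrt3-1)/2$, so that $\alpha^2=\frac12-\alpha=1-\frac{\sqrt3}{2}$. We
must show that $t<\alpha^2n^2+3n/4$.

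Start from $w=u_v$, where $v$ has degree $\Delta$. As long as $|w|\le t$ and some
state $z$ has two neighbours in $U(w)$, replace $w$ by $u_zw$. By Lemma \ref{avoid},
the deficiency starts at $\Delta$ or more, and each replacement raises it by at least
$2$ at the cost of at most $n$ letters. The process therefore stops, at a word $w$
whose deficiency $d$ and length satisfy
\begin{equation}\label{length}
|w|\le n+\frac n2(d-\Delta),\qquad |w|\le t+n<T,\qquad d\le\frac n2 .
\end{equation}

If $|w|>t$, then $t<n+n^2/4-n\Delta/2$. Adding the inequality $t\le n\Delta/2$ of
Lemma \ref{edges} gives $t<n^2/8+n/2$, which is enough since $\alpha^2>1/8$.

Otherwise no state has two neighbours in $U(w)$, so the degrees of the states of
$U(w)$ add up to at most $n$. The other $2d$ states have degree at most $\Delta$. With
$x=(d+\Delta)/2$, Lemma \ref{edges} gives
\begin{equation}\label{one}
t\le d\Delta+\frac n2\le x^2+\frac n2 .
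\end{equation}
On the other hand, Proposition \ref{finish}, \eqref{U} and \eqref{length} give
\begin{equation}\label{two}
t<n+\frac n2(d-\Delta)+\frac n2(n-2d)=\frac{n^2}{2}+n-nx .
\end{equation}
If $x\ge\alpha n+\frac14$, we conclude by \eqref{two}. If $x<\alpha n+\frac14$, we
conclude by \eqref{one}, because $\frac{\alpha+1}{2}n+\frac1{16}<\frac34n$.
\end{proof}

\begin{corollary}
Inequality \eqref{GJ} holds for all $n\ge45$.
\end{corollary}

\begin{proof}
For $n\ge30$ we have $\sqrt{5n^2+4n-12}\ge\sqrt5\,n+0.8$, so the right-hand side of
\eqref{GJ} is at least $0.1545\,n^2+0.85\,n$. The bound of Theorem \ref{main} is less
than $0.134\,n^2+1.75\,n+1$. Finally, $0.0205\,n^2\ge0.9\,n+1$ for $n\ge45$.
\end{proof}

\section{Automata with Few States}

For small $n$, the linear term of Theorem \ref{main} outweighs the gain in the
quadratic one. We show here that the lemmas of Section 2 also give, for every $n$,
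the inequality that the computation of \cite{GJ} yields. The only further tool is
K\H onig's theorem \cite{Ko}: in a finite bipartite graph, a largest matching and a
smallest vertex cover have the same size. Its use is suggested by the vertex cover
interpretation in \cite{BJ}.

Let $\mu(j)$ be the largest number of ordered pairs $(x,y)$, with $\{x,y\}$ an edge of
$G(j)$, whose first entries are distinct and whose second entries are distinct. This
is the matching number of a bipartite graph on two copies of $Q$. It is non-decreasing
in $j$ and at most $n$. The next lemma is the stagnation estimate of \cite{GJ},
expressed in these terms.

\begin{lemma}\label{konig}
If $j'=j+\lfloor\mu(j)/2\rfloor+1<T$, then $\mu(j')>\mu(j)$.
\end{lemma}

\begin{proof}
Suppose that $\mu(j')=\mu(j)=m$. By K\H onig's theorem there are sets
$A,B\subseteq Q$ with $|A|+|B|=m$ such that $x\in A$ or $y\in B$ for each orientation
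$(x,y)$ of each edge of $G(j')$. Put $p=2-\mathbf 1_A-\mathbf 1_B$. Then
$p(Q)=2n-m$. A set merged within $j'$ letters is a singleton or an edge of $G(j')$, so
it has weight at most $2$.

Take $m$ ordered pairs as in the definition of $\mu(j)$. They form disjoint directed
paths and cycles, with at most $\lfloor m/2\rfloor$ cycles. List their underlying
sets, and add singletons until every state is covered twice. This gives $r=2n-m$ sets
$F_i$, each merged within $j$ letters, and $\sum_ip(F_i)=2r$. A vector with sum zero
on every $F_i$ vanishes outside the cycles, and is determined by one entry per cycle.
Hence $\dim E\le\lfloor m/2\rfloor+1$. Lemma \ref{dim} now gives a set $F_iu^{-1}$ of
weight greater than $2$ that is merged within $j'$ letters, a contradiction.
\end{proof}

\begin{proposition}\label{small}
Every strongly connected synchronizing automaton with $n\ge3$ states satisfies, for
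every integer $s\ge1$,
\begin{equation}\label{corrected}
T_3\le\max\Bigl\{\frac{n(s+2)}{2},\ n+\frac{n(n+4)-(2s-1)(2s+3)+1}{4}\Bigr\}.
\end{equation}
It also satisfies $T_3\le\frac{\sqrt5-1}{8}\,n(n+2)+n+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{avoid}, some word of length at most $n$ merges $\Delta$ disjoint pairs,
so $\mu(n)\ge2\Delta$. By Lemma \ref{konig}, $\mu$ takes a value $m$ at no more than
$\lfloor m/2\rfloor+1$ of the times $n,\dots,T-1$. Therefore
\[
T\le n+\sum_{m=2\Delta}^{n}\bigl(\lfloor m/2\rfloor+1\bigr)
\le n+\frac{(n+2)^2}{4}-\Delta^2-\Delta .
\]
Lemma \ref{edges} gives $T\le n+1+n\Delta/2$. Inequality \eqref{corrected} follows
from the first of these bounds if $\Delta\ge s$, and from the second if
$\Delta\le s-1$. For the last assertion, compare $\Delta$ in the same way with
$\sigma=(\sqrt5-1)(n+2)/4$, which satisfies
$(n+2)^2/4-\sigma^2-\sigma=n\sigma/2$.
\end{proof}

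Inequality \eqref{corrected} is the one from which \eqref{GJ} is derived in \cite{GJ},
with the term $n$ restored in its second entry.

\section{Conclusion}

We have bounded the triple rendezvous time by following a single word and the set of
states that it leaves unmerged. The two kinds of states receive the weights $2$ and
$1$, which take the place of the optimal solutions of a linear program. The avoiding
words, which earlier proofs used to bound degrees, are also applied repeatedly, and
this lowers the leading coefficient from $(\sqrt5-1)/8$ to $1-\sqrt3/2$.

Two questions remain. The first is whether the lower-order terms of \eqref{GJ} are
valid for $4\le n\le44$, where Proposition \ref{small} gives a bound larger by at most
$0.56\,n+1$. The second is whether $T_3$ is linear in $n$, as conjectured in
\cite{BJ,Sz26}.

\end{document}
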